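\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\tfrac{\pi}{2}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{A short proof of Wright's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wright conjectured that for $0<\alpha\le\pp$ every solution $y>-1$ of the delay equation $y'(t)=-\alpha y(t-1)[1+y(t)]$ tends to zero. The known proof combines two computer-assisted arguments, one due to B\'anhelyi, Csendes, Krisztin and Neumaier, the other to van den Berg and Jaquette. We replace both by a short argument that can be checked by hand. For a periodic solution we write $1+y=|h|^2$, where $h$ has no negative frequencies, and apply the Cauchy--Schwarz inequality to the Fourier coefficients of $h$. Together with crude bounds on the amplitude and the period, this excludes slowly oscillating periodic solutions for all $\alpha\in[\tfrac32,\pp]$ at once. The conjecture then follows from two known analytic results: Wright's $\tfrac32$ theorem and the reduction to periodic solutions.
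\end{abstract}

\begin{center}
{\bf\small Keywords.} {\small Delay Differential Equation, Wright's Conjecture, Global Attractivity,\\ Slowly Oscillating Periodic Solution, Outer Function}
\end{center}

\section{Introduction}
\label{s:introduction}

Negative feedback that acts with a delay can turn a stable equilibrium into a source of oscillations. Linearization shows when small disturbances start to grow, but it does not show whether large oscillations can persist before that point. The classical test case for this question is the delayed logistic equation~\cite{hutchinson}, which, centered at its positive equilibrium, becomes Wright's equation
\begin{equation}\label{e:wright}
 y'(t)=-\alpha\,y(t-1)\,[1+y(t)],\qquad \alpha>0 .
\end{equation}
Continuous initial data on $[-1,0]$ determine a unique solution for $t\ge0$, and $1+y(t)$ keeps the sign of $1+y(0)$. The zero solution is called \emph{globally attractive} if $y(t)\to0$ as $t\to\infty$ whenever $y(0)>-1$. It is unstable for $\alpha>\pp$. In 1955 Wright conjectured that it is globally attractive for all $\alpha\le\pp$, and he proved the following.

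\begin{theorem}[Wright~\cite{wright}]\label{t:threehalves}
If $0<\alpha\le\tfrac32$, then the zero solution of~\eqref{e:wright} is globally attractive.
\end{theorem}

For larger $\alpha$ the only possible obstruction is a periodic solution of a particular shape.

\begin{definition}\label{d:sops}
A periodic solution $y$ of~\eqref{e:wright} with period $L$ is a \emph{slowly oscillating periodic solution (SOPS)} if $L=t_++t_-$ with $t_+,t_->1$ and, after a shift of time, $y>0$ on $(0,t_+)$ and $y<0$ on $(t_+,L)$.
\end{definition}

One may equivalently ask that $y$ be nonconstant and periodic with zeros more than one unit apart, since by~\cite[Theorem 7.1]{mps} a periodic solution rises once and falls once in each minimal period. The next result rests on the Poincar\'e--Bendixson theorem of Mallet-Paret and Sell~\cite{mps}, and its proof involves no computation.

\begin{theorem}[{B\'anhelyi, Csendes, Krisztin and Neumaier~\cite[Theorem 3.1]{bckn}}]\label{t:reduction}
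Equation~\eqref{e:wright} has no SOPS if and only if its zero solution is globally attractive.
\end{theorem}

The difficulty of the conjecture thus lies in excluding SOPS for $\alpha\in(\tfrac32,\pp]$. Chow and Mallet-Paret~\cite{chow} showed that the Hopf bifurcation at $\alpha=\pp$ is supercritical, which deals with an unspecified neighborhood of the bifurcation point. In~\cite{bckn}, SOPS were excluded for $\alpha\in[1.5,1.5706]$ by a large verified computation. Van den Berg and Jaquette~\cite{vdbj} closed the remaining gap, and so proved the conjecture. They combined a computed amplitude bound from~\cite{bckn} with a Newton--Kantorovich analysis of the bifurcating branch, whose hypotheses are checked in interval arithmetic. Later work on the uniqueness of SOPS for $\alpha>\pp$~\cite{jaquette} and on more general nonlinearities~\cite{diaz} is computer-assisted as well. We are not aware of an earlier proof of the conjecture that avoids the computer.

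In this paper we give such a proof.

\begin{theorem}\label{t:main}
Let $0<\alpha\le\pp$. Then every solution of~\eqref{e:wright} with $y(0)>-1$ tends to $0$ as $t\to\infty$.
\end{theorem}

Theorems~\ref{t:threehalves} and~\ref{t:reduction}, which are also used in~\cite{vdbj}, are the only results on~\eqref{e:wright} that we take from the literature. The argument needs no bifurcation analysis and no subdivision of the interval $[\tfrac32,\pp]$. It makes no claim about the branch of SOPS for $\alpha>\pp$, which is the second subject of~\cite{vdbj}.

In Section~\ref{s:preliminaries} we factor $1+y=|h|^2$. The delay equation expresses the quantity $E=\sum n|h_n|^2$ through the numbers $|y_k|^2$, where subscripts denote Fourier coefficients. The Cauchy--Schwarz inequality bounds each $|y_k|^2$ by a tail of $\sum|h_n|^2$, and these tails add up to $E$. In Section~\ref{s:frequency} we compare the two facts and find that, for $\alpha\le\pp$, no nonconstant periodic solution has both period at most $6$ and geometric mean of $1+y$ at least $\tfrac12$. In Section~\ref{s:global} we check that a SOPS with $\alpha\in[\tfrac32,\pp]$ would have both properties.

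Several ingredients are borrowed. The plan of working in Fourier space after an a priori bound on the frequency is that of~\cite{vdbj}. The factorization is Szeg\H{o}'s~\cite{szego}. Summed over $k$, Lemma~\ref{l:tails} is the sharp $L^4$ inequality on the Hardy space that appears in the work of G\'erard and Grellier~\cite{gg}; we need it term by term. Combining the two identities of Lemma~\ref{l:identities} linearly is the device behind Popov's frequency criterion~\cite{popov}. The estimates of Section~\ref{s:global} are of the kind used in~\cite{wright} and in~\cite[Section 4.1]{vdbj}. What appears to be new is the use of the factorization for a delay equation, and the resulting Propositions~\ref{p:beta} and~\ref{p:window}.

\section{Preliminaries}
\label{s:preliminaries}

In this section and the next, $y>-1$ is a nonconstant periodic solution of~\eqref{e:wright} with period $L=2\pi/\omega$. The function $x:=\log(1+y)$ satisfies
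\begin{equation}\label{e:log}
 x'(t)=-\alpha\,y(t-1).
\end{equation}
Repeated use of~\eqref{e:log} shows that $x$ and $y$ are $C^\infty$, so all Fourier coefficients below decay faster than any power. We write $\mean{f}$ for the mean of an $L$-periodic function $f$, and $f_k:=\mean{f e^{-ik\omega t}}$ for $k\in\Z$. With
\[
 \beta:=\alpha/\omega ,
\]
Equation~\eqref{e:log} reads
\begin{equation}\label{e:fourier}
 y_0=0,\qquad k\,x_k=i\beta e^{-ik\omega}\,y_k\quad\text{for } k\ge1 .
\end{equation}

Define the smooth periodic functions
\[
 g(t):=\frac{x_0}{2}+\sum_{k\ge1}x_ke^{ik\omega t},\qquad h:=e^{g}.
\]
Since $g+\bar g=x$, we have $|h|^2=1+y$. Expanding the exponential shows that $h_n=0$ for $n<0$ and that
\begin{equation}\label{e:h01}
 h_0=e^{x_0/2},\qquad h_1=x_1h_0 .
\end{equation}
Comparing Fourier coefficients in $|h|^2=1+y$ gives
\begin{equation}\label{e:correlation}
 \sum_{n\ge0}|h_n|^2=1,\qquad y_k=\sum_{n\ge0}h_{n+k}\,\overline{h_n}\quad\text{for }k\ge1 .
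\end{equation}
For $k\ge1$ we put
\[
 p_k:=|y_k|^2,\qquad r_k:=\sum_{n\ge k}|h_n|^2,
 \qquad\text{and}\qquad
 E:=\sum_{k\ge1}r_k=\sum_{n\ge1}n|h_n|^2 .
\]
The sequence $(r_k)$ is nonincreasing, and $h_0^2+r_1=1$. Because $y$ is not constant, $r_1>0$, and hence $0<E<\infty$.

\begin{lemma}\label{l:tails}
For all $k\ge1$ we have $p_k\le r_k$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to the formula for $y_k$ in~\eqref{e:correlation}.
\end{proof}

The delay equation allows us to compute $E$ from the numbers $p_k$.

\begin{lemma}\label{l:identities}
We have
\begin{equation}\label{e:identities}
 \sum_{k\ge1}p_k\sin k\omega=\frac{E}{\beta}
 \qquad\text{and}\qquad
 \sum_{k\ge1}p_k\cos k\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
By Parseval's identity, the relation $h'\bar h=g'(1+y)$, and~\eqref{e:fourier},
\[
 E=\frac{\mean{h'\bar h}}{i\omega}=\frac{\mean{g'(1+y)}}{i\omega}
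 =\sum_{k\ge1}k\,x_k\,\overline{y_k}
 =\beta\sum_{k\ge1}(\sin k\omega+i\cos k\omega)\,p_k .
\]
Take real and imaginary parts.
\end{proof}

It also improves Lemma~\ref{l:tails} for $k=1$. Let
\begin{equation}\label{e:d}
 d:=|i\beta e^{-i\omega}-1|^2=1+\beta^2-2\beta\sin\omega .
\end{equation}

\begin{lemma}\label{l:first}
If $\mean{x}\ge-\log2$, then $(1+d)\,p_1\le r_1$.
\end{lemma}

\begin{proof}
Put $v_n:=h_{n+1}-y_1h_n$ for $n\ge0$. From~\eqref{e:correlation} we get
\[
 \sum_{n\ge0}v_n\overline{h_n}=0,\qquad \sum_{n\ge0}|v_n|^2=r_1-p_1 .
\]
Therefore
\[
 |v_0|^2h_0^2=\Bigl|\sum_{n\ge1}v_n\overline{h_n}\Bigr|^2\le r_1\bigl(r_1-p_1-|v_0|^2\bigr).
\]
Since $h_0^2+r_1=1$, this says that $|v_0|^2\le r_1(r_1-p_1)$. By~\eqref{e:h01} and~\eqref{e:fourier} we have $v_0=h_0(x_1-y_1)=h_0y_1(i\beta e^{-i\omega}-1)$, so
\[
 h_0^2\,d\,p_1\le r_1(r_1-p_1).
\]
The hypothesis gives $h_0^2=e^{\mean{x}}\ge\tfrac12\ge r_1$, and we conclude that $d\,p_1\le r_1-p_1$.
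\end{proof}

\section{Frequency results}
\label{s:frequency}

We first rule out all frequencies $\omega\ge\alpha$. The resulting bound $L>2\pi/\alpha$ has the form of Yorke's bound~\cite{yorke} for ordinary differential equations, but it involves only the slope of the nonlinearity at the equilibrium.

\begin{proposition}\label{p:beta}
Every nonconstant periodic solution $y>-1$ of~\eqref{e:wright} has $\beta>1$.
\end{proposition}

\begin{proof}
Suppose that $\beta\le1$. Then $\beta p_k\sin k\omega\le r_k$ for every $k\ge1$ by Lemma~\ref{l:tails}. By Lemma~\ref{l:identities} both sides sum to $E$, so equality holds for every $k$. Since $r_1>0$, the case $k=1$ gives $p_1=r_1$ and $\sin\omega=1$. Then $\sin2\omega=0$, and the case $k=2$ gives $r_2=0$. Now~\eqref{e:correlation} reduces to $y_1=h_1h_0$, so $p_1=r_1(1-r_1)<r_1$, a contradiction.
\end{proof}

For lower frequencies we use both identities in~\eqref{e:identities}, together with the monotonicity of $(r_k)$.

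\begin{proposition}\label{p:window}
If $0<\alpha\le\pp$, then~\eqref{e:wright} has no nonconstant periodic solution $y>-1$ with period $L\le6$ and $\mean{x}\ge-\log2$.
\end{proposition}

\begin{proof}
Suppose that $y$ is such a solution. By Proposition~\ref{p:beta} we have $\tfrac\pi3\le\omega<\alpha\le\pp$. Write
\[
 \gamma:=\cos\omega\in(0,\tfrac12],\qquad s:=\sin\omega\in[\tfrac{\sqrt3}{2},1),\qquad b:=\beta-1>0 .
\]

\emph{Step 1: the range of $b$ and $d$.}
The function $\omega(1+\cos\omega)$ is concave on $[\tfrac\pi3,\pp]$ and equals $\pp$ at both endpoints. Hence $\beta\le\pi/(2\omega)\le1+\gamma$, that is,
\begin{equation}\label{e:b}
 0<b\le\gamma\le\tfrac12 .
\end{equation}
By~\eqref{e:d} we have $d=b^2+2(1+b)(1-s)$. Since $\gamma^2=(1-s)(1+s)$, we also have $\tfrac12\gamma^2<1-s\le\gamma^2$. It follows that
\begin{equation}\label{e:dbounds}
 b^2+(1+b)\gamma^2<d\le4\gamma^2 .
\end{equation}

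\emph{Step 2: a weighted sum.}
Define
\[
 c_k:=\cos\bigl((k-2)\omega\bigr)-\lambda\sin\bigl((k-2)\omega\bigr),
 \qquad \lambda:=\frac{1+d-\gamma}{s}.
\]
These weights are chosen so that $c_1=1+d$ and $c_2=1$. By Lemmas~\ref{l:first} and~\ref{l:tails},
\begin{equation}\label{e:head}
 c_1p_1+c_2p_2\le r_1+r_2 .
\end{equation}
The recurrence $c_k+c_{k+2}=2\gamma c_{k+1}$ gives
\[
 c_3=2\gamma-1-d\le0,\qquad c_4=2\gamma c_3-1\le0 .
\]
By~\eqref{e:dbounds} we have $0<1+d-\gamma\le1+4\gamma^2-\gamma\le\tfrac32$. Thus $0<\lambda\le\sqrt3$, and $|c_k|\le\sqrt{1+\lambda^2}\le2$ for all $k$. By the recurrence and $2\gamma\le1$, also $c_k+c_{k+2}\le2$. So the positive parts of $c_k$ and $c_{k+2}$ add up to at most $2$. Both $p_k$ and $p_{k+2}$ lie in $[0,r_k]$, and therefore
\begin{equation}\label{e:tail}
 c_kp_k+c_{k+2}p_{k+2}\le2r_k\le r_{k-2}+r_k\qquad\text{for }k\ge5 .
\end{equation}
Sum~\eqref{e:tail} over $k=5,6,9,10,13,14,\dots$. Every index $\ge5$ occurs exactly once on the left, and every index $\ge3$ exactly once on the right. Adding~\eqref{e:head} and $c_3p_3+c_4p_4\le0$, we obtain
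\[
 \sum_{k\ge1}c_kp_k\le E .
\]
On the other hand, Lemma~\ref{l:identities} and the addition formulas give
\[
 \sum_{k\ge1}c_kp_k=\frac{E}{\beta}\,(\sin2\omega-\lambda\cos2\omega)
 =\frac{E}{\beta s}\,\bigl(\gamma+(1+d)(1-2\gamma^2)\bigr).
\]
Since $E>0$, we conclude that
\begin{equation}\label{e:key}
 \beta s\ge\gamma+(1+d)(1-2\gamma^2).
\end{equation}

\emph{Step 3: the contradiction.}
Substituting $2\beta s=1+(1+b)^2-d$ from~\eqref{e:d} turns~\eqref{e:key} into
\[
 2\gamma-4\gamma^2+(3-4\gamma^2)\,d-2b-b^2\le0 .
\]
With the strict lower bound in~\eqref{e:dbounds}, this yields $\Phi(b)<0$, where
\[
 \Phi(\xi):=2\gamma-4\gamma^2+(3-4\gamma^2)\bigl(\xi^2+(1+\xi)\gamma^2\bigr)-2\xi-\xi^2 .
\]
For $\xi\le\tfrac12$ we have
\[
 \Phi'(\xi)=(4-8\gamma^2)\,\xi+3\gamma^2-4\gamma^4-2\le-\gamma^2-4\gamma^4<0 .
\]
Hence, by~\eqref{e:b},
\[
 \Phi(b)\ge\Phi(\gamma)=\gamma^2(1-2\gamma)(1+5\gamma+2\gamma^2)\ge0 ,
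\]
a contradiction.
\end{proof}

\begin{remark}
This remark is not used later, but it explains why the argument reaches the bifurcation point. For small $\gamma$ and $b$, inequality~\eqref{e:key} says to first order that $b\ge\gamma$, while $\alpha\le\pp$ says that $b\le\tfrac2\pi\gamma$. The room between the two does not shrink, relative to $\gamma$, as the amplitude tends to zero. For comparison, the expansion of the Hopf branch in~\cite{chow,vdbj} gives $b\approx3\gamma$.
\end{remark}

\section{Global results}
\label{s:global}

It remains to show that a SOPS would satisfy the hypotheses of Proposition~\ref{p:window}. Throughout this section $\alpha\in[\tfrac32,\pp]$, and $y$ is a SOPS normalized as in Definition~\ref{d:sops}. Since $1+y$ does not change sign, we have $y>-1$, so $x=\log(1+y)$ is defined and $x(0)=x(t_+)=0$. By~\eqref{e:log}, $x$ decreases on $[1,t_++1]$ and increases on $[t_++1,L+1]$. Its maximum is therefore $x(1)$ and its minimum is $x(t_++1)$.

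\subsection{A priori bounds}

\begin{lemma}\label{l:amplitude}
We have $-\tfrac32<x<\log\tfrac{11}{5}$ and $\mean{x}>-\log2$.
\end{lemma}

\begin{proof}
Let $\mu:=\log\tfrac{11}5$, so that $0.78<\mu<1$. From $y>-1$ we get $x'<\alpha$, and hence $x(-\tau)\ge-\alpha\tau$ for $\tau\ge0$. Integrating~\eqref{e:log} over $[0,1]$ gives
\[
 x(1)=\alpha\int_0^1\bigl(1-e^{x(-\tau)}\bigr)\,d\tau\le\alpha-1+e^{-\alpha}\le\pp-1+e^{-\pi/2}<0.78<\mu .
\]

Thus $y<\tfrac65$ and $x'>-\tfrac65\alpha$. For $\tau\in[0,1]$ it follows that $0\le x(t_+-\tau)\le\min\{\mu,\tfrac65\alpha\tau\}$. By convexity, $e^\xi-1\le\tfrac65\,\xi/\mu$ for $\xi\in[0,\mu]$, so
\[
 y(t_+-\tau)\le\tfrac65\min\{1,\tau/\tau_0\},\qquad\text{where } \tau_0:=\frac{5\mu}{6\alpha}<1 .
\]
Integrating~\eqref{e:log} over $[t_+,t_++1]$ now gives
\[
 -x(t_++1)=\alpha\int_0^1y(t_+-\tau)\,d\tau\le\tfrac65\alpha\Bigl(1-\frac{\tau_0}{2}\Bigr)
 =\tfrac65\alpha-\tfrac12\mu<1.89-0.39=\tfrac32 .
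\]

Since $e^{-3/2}>\tfrac15$, the values of $1+y$ lie in $[\tfrac15,\tfrac{11}5]$. On this interval the logarithm lies above its chord, and $\mean{1+y}=1$. Therefore
\[
 \mean{x}\ge\tfrac35\log\tfrac15+\tfrac25\log\tfrac{11}5=\tfrac25\log11-\log5>-\log2 ,
\]
where the last inequality is $11^2>(\tfrac52)^5$.
\end{proof}

\begin{lemma}\label{l:period}
We have $t_+\le\tfrac83$ and $t_-\le\tfrac{10}3$. In particular, $L\le6$.
\end{lemma}

\begin{proof}
Suppose that $t_+>\tfrac83$. For $t\in[2,3]$ we then have $y(t-1)\ge x(t-1)\ge x(2)>0$, and so $x'(t)\le-\tfrac32x(2)$. This gives $x(\tfrac83)\le0$, a contradiction.

Suppose next that $t_->\tfrac{10}3$, and let $u(t):=-x(t_++t)$. The function $u$ is positive on $(0,\tfrac{10}3]$ and decreasing on $[1,\tfrac{10}{3}]$, and $u<\tfrac32$ by Lemma~\ref{l:amplitude}. Let $\kappa:=0.776$. Since $e^3>20$, we have $\kappa<1-e^{-3/2}$, so by concavity $1-e^{-\xi}\ge\tfrac23\kappa\xi$ for $\xi\in[0,\tfrac32]$. As $\alpha\ge\tfrac32$, Equation~\eqref{e:log} yields
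\[
 u'(t)=-\alpha\bigl(1-e^{-u(t-1)}\bigr)\le-\kappa\,u(t-1)\qquad\text{for }t\in[1,\tfrac{10}3].
\]
In particular $u'\le-\kappa u(2)$ on $[2,3]$, whence
\[
 u(3)\le(1-\kappa)\,u(2)\qquad\text{and}\qquad u(t)\ge u(3)+\kappa(3-t)\,u(2)\quad\text{for }t\in[2,3].
\]
Integrating the differential inequality over $[3,\tfrac{10}3]$, we find
\[
 u(\tfrac{10}3)\le u(3)-\kappa\int_2^{7/3}u(t)\,dt
 \le\Bigl(1-\frac\kappa3\Bigr)u(3)-\frac{5\kappa^2}{18}\,u(2)
 \le\Bigl(1-\frac{4\kappa}3+\frac{\kappa^2}{18}\Bigr)u(2).
\]
The right-hand side is negative, because $\tfrac43\kappa>1.034$ and $\tfrac1{18}\kappa^2<0.034$. This contradicts $u(\tfrac{10}3)>0$.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{t:nosops}
Equation~\eqref{e:wright} has no SOPS when $\tfrac32\le\alpha\le\pp$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:amplitude} and~\ref{l:period}, a SOPS would be a nonconstant periodic solution with $y>-1$, $\mean{x}>-\log2$ and $L\le6$. Proposition~\ref{p:window} shows that there is no such solution.
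\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\alpha\le\tfrac32$ this is Theorem~\ref{t:threehalves}. For $\tfrac32<\alpha\le\pp$ it follows from Theorems~\ref{t:nosops} and~\ref{t:reduction}.
\end{proof}

\end{document}
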